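\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Up}{\mathcal U}
\newcommand{\Kp}{\mathbf{Kp}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\HAf}{\mathbf{HA}_{\mathrm{f.}}}
\newcommand{\PHA}{\mathbf{Pro}(\HAf)}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\exreg}{_{\mathrm{ex/reg}}}
\newcommand{\inj}{\rightarrowtail}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sub}{Sub}

\title[Coexact completion via the subobject classifier]
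{Coexact completion of profinite Heyting algebras via the subobject classifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Ye's theorem that the topos $\K$ of sheaves
on finite Kripke frames is the ex/reg-completion of the dual category of
profinite Heyting algebras, and contains it as a reflective subcategory closed
under filtered colimits, small coproducts and images. We show directly that
the duals of profinite Heyting algebras are exactly the \emph{subobjects of
powers of the subobject classifier} of $\K$. Every part of the theorem then
follows formally.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\cite{GZ95} gives a semantic proof of the uniform interpolation theorem
of~\cite{Pit92}, by representing finitely presented Heyting algebras as sheaves
on finite Kripke frames; see also~\cite{GZ02}. Recently, \cite{Ye26a} has named
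the resulting topos $\K$ the \emph{K-topos}, and has shown that it is
determined by the category $\PHA$ of profinite Heyting algebras. Let $\Up P$ be
the Heyting algebra of upsets of a finite poset $P$. The two categories are
related by the functor
\[ N : \PHA\op \to \K, \qquad NA(P) = \PHA(A,\Up P). \]
Our aim is a simpler proof of the main result of \emph{loc.\ cit.}:

\begin{theorem*}[Ye; see \ref{closure}, \ref{regular}, \ref{main}]
The functor $N$ embeds $\PHA\op$ in $\K$ as a full reflective subcategory.
Moreover:
\begin{itemize}
  \item $N$ preserves filtered colimits;
  \item small coproducts and image factorisations, formed in $\K$, stay in the
  subcategory, and $N$ preserves and reflects epis;
  \item $N$ exhibits $\K$ as the ex/reg-completion of $\PHA\op$.
\end{itemize}
\end{theorem*}

The original proof works with the duality between profinite Heyting algebras
and image finite posets~\cite{BB08}, and treats the required properties one at
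a time. That $NA$ is a sheaf comes from a glueing argument which exhibits covers
as colimits \cite[2.5, 2.6]{Ye26a}. Closure under subobjects is derived from
the profiniteness of the Rieger--Nishimura lattice \cite[4.8, 4.9]{Ye26a}.
Closure under coproducts uses a second site of rooted posets, the comparison
lemma, and the theory of supercompactly generated topoi
\cite[3.1--3.3, 7.2]{Ye26a}. Epis are handled by identifying them with
surjections of posets and constructing local sections \cite[7.3]{Ye26a}.

We replace these four arguments, and the duality with image finite posets, by
one observation. Write $\Omega^I$ for the product of copies of the subobject
classifier indexed by a \emph{set} $I$. Then
\begin{equation}\label{key}
  \PHA\op \;\simeq\;
  \{\, X\in\K \mid X \text{ embeds in } \Omega^I \text{ for some set } I \,\}.
\end{equation}
The reason is that $\Omega$, read as a functor on finite Heyting algebras, is
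the \emph{forgetful functor}. A continuous homomorphism $A\to\Up P$ is in
particular a function, so $NA\subseteq\Omega^A$. Conversely, the forgetful
functor is left exact, hence so is every subobject of one of its powers, and
left exact functors are the same thing as pro-objects. Once \eqref{key} is
known, the proof makes no further use of posets or of Heyting operations. The
only calculation with posets in the whole proof is Lemma~\ref{support}.

Several ingredients come from earlier work. The site is that of~\cite{GZ02},
and the use of fibre products of posets is the usual amalgamation argument. The
formula for $\Omega$, the remark that closure under subobjects follows once
$\Omega$ is in the subcategory, and the pointwise treatment of filtered
colimits are in \cite[3.6, 4.9, 7.4]{Ye26a}. Our last step has the same outline
as \cite[7.7, 7.8]{Ye26a}, and is the standard way to recognise an
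ex/reg-completion (cf.~\cite[Sec.~5]{BM08}). All of these are proved below. The
inclusion $NA\subseteq\Omega^A$ is dual to writing $A$ as a quotient of a free
profinite algebra; for modal algebras, this point of view and its relation to
universal models are developed in~\cite{DG24}. A description of the subcategory
by monoid actions is given in \cite[Prop.~3.14]{Ye26b}. Our contribution is to
prove \eqref{key} straight from the definitions and to deduce the theorem from
it. Apart from elementary properties of topoi, we assume only the textbook
facts recalled at the start of each section, which also underlie the original
proof.

Section~\ref{sec:K} recalls the K-topos and computes $\Omega$.
Section~\ref{sec:powers} proves \eqref{key} and reads off the closure
properties. Section~\ref{sec:exact} identifies the ex/reg-completion.

\section{The K-topos and its subobject classifier}\label{sec:K}

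A monotone map $f:P\to Q$ is \emph{open} if, whenever $fp\le q$, there is
$p'\ge p$ with $fp'=q$. The image of an open map is an upset, and the inclusion
of an upset is open. Let $\Kp$ be the category of finite posets and open maps;
it is essentially small, and we treat it as small. The finite duality for
Heyting algebras (see e.g.~\cite[Ch.~2]{GZ02}) says that $P\mapsto\Up P$,
$f\mapsto f^{-1}$ is an equivalence
\[ \Up : \Kp\op \simeq \HAf \]
with the category of finite Heyting algebras.

For a sieve $S$ on $P$, let $|S|\in\Up P$ be the union of the images of its
members. We say $S$ \emph{covers} $P$ if $|S|=P$. For $g:Q\to P$ in $\Kp$, write
$g^*S=\{\,h\mid gh\in S\,\}$.

\begin{lemma}\label{support}
We have $|g^*S|=g^{-1}|S|$. In particular, $g^*S$ covers $Q$ iff
$\im g\subseteq|S|$.
\end{lemma}
\begin{proof}
If $gh\in S$ then $g(\im h)\subseteq|S|$, which gives one inclusion. For the
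other, suppose $gq_0=fr_0$ for some $f:R\to P$ in $S$. Give
\[ T=\{\,(q,r)\in Q\times R\mid gq=fr\,\} \]
the product order. The projection $\pi_Q:T\to Q$ is open: if $(q,r)\in T$ and
$q\le q'$, then $fr\le gq'$, so $gq'=fr'$ for some $r'\ge r$. By symmetry $\pi_R$
is open. Now $g\pi_Q=f\pi_R\in S$, so $q_0=\pi_Q(q_0,r_0)\in|g^*S|$.
\end{proof}

It follows that the covering sieves form a Grothendieck topology. Maximal
sieves cover, pullbacks of covers cover, and if $g^*S$ covers for every $g$ in
a cover $S'$ of $P$, then $P=|S'|\subseteq|S|$. The \emph{K-topos} $\K$ is the
category of sheaves for this topology.

We recall two facts valid on any site \cite[Sec.~III.7]{MM92}. First, a
subpresheaf $X$ of a sheaf $F$ is a sheaf iff it contains every section of $F$
whose restrictions along some covering sieve all lie in $X$. Second, call a
sieve $S$ \emph{closed} if it contains every $g$ such that $g^*S$ covers. The
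closed sieves, with restriction maps $g^*$, form a sheaf $\Omega$, which is the
subobject classifier.

\begin{lemma}\label{omega}
$\Omega$ is isomorphic to the composite of $\Up:\Kp\op\simeq\HAf$ with the
forgetful functor $\HAf\to\Set$. In particular, $\Omega$ is left exact.
\end{lemma}
\begin{proof}
For $V\in\Up P$, let $S_V$ be the sieve of maps with image in $V$. It contains
the inclusion of $V$, so $|S_V|=V$. By Lemma~\ref{support}, a sieve $S$ is
closed iff $S=S_{|S|}$. Hence $S\mapsto|S|$ is a bijection $\Omega(P)\to\Up P$,
and it is natural by the same lemma. Finally, finite limits of finite algebras
are computed on underlying sets.
\end{proof}

\section{Profinite Heyting algebras as subobjects of powers of
\texorpdfstring{$\Omega$}{Omega}}\label{sec:powers}

In this section we prove \eqref{key}. The pro-completion of the finite algebras
in any finitary variety has two standard descriptions (see
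\cite[VI.1, VI.2]{Joh82}; cf.~\cite[Rem.~2.5]{CAMU16}). It is the category of
cofiltered limits of finite discrete algebras, with continuous homomorphisms.
It is also dual to the category of left exact $\Set$-valued functors on finite
algebras, a profinite algebra corresponding to its functor of continuous
homomorphisms. In our notation, $N$ is thus an equivalence
\[ N:\PHA\op\simeq\Cc, \]
where $\Cc$ is the full subcategory of $[\Kp\op,\Set]$ on the left exact
presheaves. This much does not involve the topology on $\Kp$, and we do not yet
know that the objects of $\Cc$ are sheaves.

\begin{proposition}\label{powers}
A presheaf on $\Kp$ belongs to $\Cc$ iff it is a sheaf which embeds in
$\Omega^I$ for some set $I$.
\end{proposition}
\begin{proof}
A subsheaf of $\Omega^I$ is the pullback of $\top:1\to\Omega$ along a map
$\Omega^I\to\Omega$. Limits of sheaves are pointwise, and pointwise limits of
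left exact functors are left exact. So the subsheaf is left exact by
Lemma~\ref{omega}.

Conversely, let $A$ be a profinite Heyting algebra. By Lemma~\ref{omega},
$\Omega^A(P)$ is the set of all functions $A\to\Up P$, so $NA$ is a subpresheaf
of $\Omega^A$. To see that it is a subsheaf, let $S$ cover $P$, and let
$h:A\to\Up P$ be a function such that $f^{-1}\circ h$ is a continuous
homomorphism for all $f\in S$. Since $S$ is jointly surjective, the homomorphism
\[ e=(f^{-1})_{f\in S} : \Up P\to\prod_{f\in S}\Up(\dom f) \]
is injective. It is also a topological embedding, as a finite subspace of a
Hausdorff space is discrete. Since $eh$ is a continuous homomorphism, so is $h$.
\end{proof}

\begin{corollary}\label{closure}
$\Cc$ is a full reflective subcategory of $\K$ which contains $\Omega$ and the
representables. It is closed in $\K$ under small limits, filtered colimits,
subobjects and small coproducts.
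\end{corollary}
\begin{proof}
By Proposition~\ref{powers}, $\Cc$ is contained in $\K$ and closed under
subobjects. The representables and $\Omega$ are left exact. Pointwise limits and
pointwise filtered colimits of left exact functors are left exact, hence are
sheaves, and so they are the limits and colimits in both $\Cc$ and $\K$.

For coproducts, take a set of monos $X_\lambda\inj\Omega^{I_\lambda}$,
$\lambda\in\Lambda$. Padding with coordinates equal to $\top$, we may assume all
$I_\lambda$ are the same set $I$. Let $D=\coprod_\lambda 1$, whose power object
is $\Omega^\Lambda$. In a Grothendieck topos coproducts of monos are monos and
products distribute over coproducts, so the singleton map
$D\inj\Omega^\Lambda$ gives
\[ \coprod_\lambda X_\lambda \;\inj\; \coprod_\lambda\Omega^I
   \;\cong\; D\times\Omega^I \;\inj\; \Omega^{\Lambda\sqcup I}. \]

For the reflection of a sheaf $F$, let $\eta:F\surj LF$ be the map onto the
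image of the canonical map $F\to\Omega^{\K(F,\Omega)}$. Then $LF\in\Cc$, and
every map from $F$ to a power of $\Omega$ factors through $\eta$. Given
$f:F\to X$ and a mono $m:X\inj\Omega^I$, we thus have $mf=u\eta$ for some $u$.
Epis are orthogonal to monos in a topos, so $f$ factors through $\eta$, and
uniquely since $\eta$ is epic.
\end{proof}

\begin{remark}[The reflection as a subobject lattice]
This also recovers the description of the reflection in \cite[4.10]{Ye26a}. If
$A$ is the cofiltered limit of finite algebras $A_i$, then $NA$ is the filtered
colimit of the representables $NA_i$, so $\K(NA,\Omega)\cong\lim A_i=A$ by
Yoneda. For the algebra $A$ with $NA\cong LF$ we get order isomorphisms
$A\cong\K(LF,\Omega)\cong\K(F,\Omega)\cong\Sub_\K(F)$.
\end{remark}

\section{The K-topos as an ex/reg-completion}\label{sec:exact}

It remains to compare the quotients in $\Cc$ and in $\K$. We recall the
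calculus of relations in a regular category (see~\cite{CV98} or
\cite[A3]{Joh02}). Relations are composed by a pullback followed by an image,
and $\varphi^\circ$ is the converse of $\varphi$. Maps are identified with
their graphs, which are exactly the relations $\psi$ with $1\le\psi^\circ\psi$
and $\psi\psi^\circ\le1$. The kernel pair of a map $q$ is $q^\circ q$, and
$qq^\circ=1$ if $q$ is a regular epi.

The \emph{ex/reg-completion} has as objects the pairs $(X,R)$ with $R$ an
equivalence relation on $X$. A morphism $(X,R)\to(Y,T)$ is a relation $\varphi$
from $X$ to $Y$ such that
\[ T\varphi R=\varphi,\qquad R\le\varphi^\circ\varphi,\qquad
   \varphi\varphi^\circ\le T. \]
Morphisms compose as relations, the identity on $(X,R)$ is $R$, and the
original category embeds by $X\mapsto(X,1)$. We first check that this
construction applies to $\Cc$.

\begin{lemma}\label{regular}
$\Cc$ is closed under image factorisation in $\K$, and the inclusion preserves
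and reflects epis. The category $\Cc$ is regular and infinitary extensive, and
the inclusion is a regular functor.
\end{lemma}
\begin{proof}
We use Corollary~\ref{closure} throughout. Let $f:X\to Y$ be in $\Cc$. Its image
in $\K$ is a subobject of $Y$, so lies in $\Cc$. Let $\chi:Y\to\Omega$ classify
this image. Then $\chi$ and the constant map $\top$ are maps in $\Cc$ which
agree after composing with $f$. So if $f$ is epic in $\Cc$, then $\chi=\top$ and
$f$ is epic in $\K$. If $f$ is epic in $\K$, it is the coequaliser of its kernel
pair, which lies in $\Cc$, so $f$ is a regular epi in $\Cc$.

Thus the epis of $\Cc$ are all regular, and are exactly its maps that are epic
in $\K$. Being closed under limits, images and coproducts, $\Cc$ inherits from
$\K$ pullback-stable regular epi--mono factorisations, and disjoint,
pullback-stable coproducts.
\end{proof}

\begin{theorem}\label{main}
The inclusion $\PHA\op\simeq\Cc\subseteq\K$ extends to an equivalence
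$\Cc\exreg\simeq\K$.
\end{theorem}
\begin{proof}
By Corollary~\ref{closure} and Lemma~\ref{regular}, the relations between
objects of $\Cc$, and their composites, are the same in $\Cc$ as in $\K$. Since
$\K$ is exact, each object $(X,R)$ of $\Cc\exreg$ has a quotient $q:X\surj X/R$
in $\K$ with
\[ q^\circ q=R,\qquad qq^\circ=1. \]
We take $q=1$ when $R=1$. If $r:Y\surj Y/T$ is another such quotient, these
equations show that
\[ \varphi\mapsto r\varphi q^\circ,\qquad \psi\mapsto r^\circ\psi q \]
are inverse bijections between the relations $\varphi$ from $X$ to $Y$ with
$T\varphi R=\varphi$, and all relations $\psi$ from $X/R$ to $Y/T$. Both preserve
order and converse. The second sends $1_{X/R}$ to $R$, and preserves composition
because $(s^\circ\psi'r)(r^\circ\psi q)=s^\circ\psi'\psi q$ for a third quotient
$s$. Hence $R\le\varphi^\circ\varphi$ and $\varphi\varphi^\circ\le T$ hold iff
$1\le\psi^\circ\psi$ and $\psi\psi^\circ\le1$, i.e.\ iff $\psi$ is a map. So
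$(X,R)\mapsto X/R$ is a fully faithful functor $\Cc\exreg\to\K$ extending the
inclusion.

Every sheaf $F$ admits an epi from a small coproduct $X$ of representables. By
Corollary~\ref{closure}, both $X$ and the kernel pair $R\inj X\times X$ of this
epi lie in $\Cc$. As $F\cong X/R$, the functor is essentially surjective.
\end{proof}

\end{document}
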